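\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ul}{\underline}

\begin{document}

\title{Weil-Moore anima via universal gerbes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

Class field theory attaches to $\Q$ a locally compact group $W_\Q$, the Weil group, whose open subgroups $W_K$ are indexed by the number fields $K\subset\overline{\Q}$. Write $\T=\R/\Z$. The cohomology of $W_K$ with coefficients in $\T$ starts out well: in degree one it is the group of unitary Hecke characters, and in degree two it is zero (\cite{rajan}). Further up there are many nonzero classes (\cite{flach}). Clausen discovered that one can remove them, for all $K$ at once, by giving $BW_\Q$ higher homotopy groups.

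\begin{theorem}[\cite{clausen} Theorem 1.2]\label{mainQ}
There is a condensed anima $X_\Q$ such that:
\begin{enumerate}
\item $\pi_0X_\Q=\ast$;
\item $\pi_1X_\Q\simeq W_\Q$ as condensed groups;
\item $\pi_nX_\Q$ is compact Hausdorff for every $n\geq 2$;
\item the finite etale cover $X_K$ of $X_\Q$ attached to any number field $K$ has $H^i(X_K;\T)=0$ for every $i\geq 2$, even as a condensed abelian group.
\end{enumerate}
\end{theorem}

He obtains this from an existence and uniqueness theorem for general class formations. The terms in its statement are recalled in Definition \ref{moore} and Section \ref{cf}.

\begin{theorem}[\cite{clausen} Theorem 7.6]\label{maingeneral}
Let $W$ be the Weil group of a class formation of compact type, $\R$-type or $\Z$-type. Then $W$ has a Moore anima, and any two are isomorphic over $BW$. If $W$ is of $\Z$-type or is profinite, the space of Moore anima for $W$ is contractible.
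\end{theorem}

The purpose of this article is to give a short proof of both theorems. The idea is to treat cohomology as a functor on all compact $W$-modules, instead of computing it. Suppose that $H^n(X;-)$ vanishes on tori, where we allow certain tori of infinite dimension. Every compact module embeds in such a torus, so $H^{n+1}(X;-)$ is left exact, and therefore representable. The gerbe $X'\to X$ given by the universal class has $H^{n+1}(X';-)=0$, for the same reason that a universal cover is simply connected. This is our hypothesis again, one degree higher, so the process continues indefinitely.

Arithmetic is needed only to start the process, with $X=BW$ and $n=2$. There the hypothesis is a statement about topological groups: every extension of $W$ by a torus splits. We deduce it from two textbook facts about the cohomology of finite groups.

\begin{remark}
The proof in \cite{clausen} also builds a Postnikov tower. It meets an obstruction at every stage, lying in an equivariant Ext group with values in a truncation of $R\Gamma(BW^\circ;\T)$. The vanishing of these groups (\cite{clausen} Proposition 7.4) is proved using refined class formations and a theorem of Mart\'inez on injective dimensions over profinite groups. The argument also draws on derived Pontryagin duality for condensed abelian groups, Van Est's theorem, and approximation of compact anima by Lie anima. None of this is used here, and no result of \cite{clausen} is an input to our proofs.

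We do borrow two of Clausen's arguments for the supplementary statements: the d\'evissage in Lemma \ref{devissage}, and the construction of maps out of $X$ by lifting along Postnikov towers. The vanishing of $H^{\geq 3}(X;-)$ on compact modules, which guides our construction, appears in \cite{clausen} Remark 7.7 as a consequence of his.
\end{remark}

\begin{remark}
Both halves of our proof have classical models. The tower imitates the universal central extension of a perfect group (\cite{milnor} \S5) and its continuation by Dror to the acyclic tower of a space (\cite{dror}, see also \cite{bp}). The representability argument is the usual proof of the special adjoint functor theorem. As for the splitting of extensions, for local and global fields and finite-dimensional complex tori this is \cite{rajan} Theorem 2, which builds on work of Langlands (\cite{langlands} Lemma 4) and Labesse (\cite{labesse}). Rajan's proof uses the structure of the identity component of the idele class group. We give a direct proof which works for any class formation of compact type or $\R$-type.
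\end{remark}

\section{Background on condensed anima}

All topological groups and compact spaces are Hausdorff. For a locally compact group $G$ we write $G^\circ$ for the identity component and $G^c$ for the closure of the commutator subgroup. Pontryagin duals are denoted $(-)^\vee$.

A condensed anima is a small presheaf of anima on extremally disconnected compact spaces which takes finite disjoint unions to products. We use the usual $\infty$-topos formalism for these (\cite{htt}); each of our constructions involves only a set of objects, so size causes no trouble. Limits, filtered colimits and truncations are computed objectwise. Hence Postnikov towers converge, isomorphisms are detected on homotopy groups, connected objects have basepoints, and products of condensed abelian groups are exact.

Let $X$ be connected with fundamental group $G$. Sheaves of abelian groups over $X$ are then the same as condensed $G$-modules $A$. We write $H^i(X;A)$ for the cohomology group, and $\ul{H}^i(X;A)$ for the condensed abelian group $S\mapsto H^i(S\times X;A)$. They depend only on $\tau_{\leq n}X$ if $n\geq\max(i,1)$. Since products are exact, $H^i(X;-)$ commutes with products.

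We need the following basic facts, for which see \cite{condensed} Proposition 1.7 and Theorems 2.16, 3.2 and 3.3.

\begin{theorem}\label{basic}
\leavevmode
\begin{enumerate}
\item Locally compact Hausdorff spaces embed fully faithfully in condensed sets, and the compact ones correspond to the quasicompact quasiseparated condensed sets.
\item For $i>0$ we have $H^i(Z;\R)=0$ if $Z$ is a compact space, and $H^i(Z;\Z)=0$ if $Z$ is profinite.
\end{enumerate}
\end{theorem}

The quotient map $G\to G/H$ of a locally compact group by a closed subgroup is open, so every compact subset of $G/H$ is the image of a compact subset of $G$. Thus $G/H$ is also the quotient in condensed sets. In the other direction we have the following.

\begin{lemma}\label{extension}
Let $1\to A\to E\to G\to 1$ be an extension of condensed groups, with $A$ compact and $G$ locally compact. Then $E$ is a locally compact group and $E\to G$ is proper.
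\end{lemma}
\begin{proof}
Let $Z\subset G$ be compact. Choose a surjection $S\to Z$ with $S$ extremally disconnected, and lift it to $E$. This presents $E\times_GZ$ as the quotient of $S\times A$ by an equivalence relation isomorphic to $(S\times_ZS)\times A$. Both are compact, so $E\times_GZ$ is a compact space by Theorem \ref{basic}. Now glue over the interiors of the sets $Z$, which cover $G$.
\end{proof}

Next we recall gerbes (\cite{htt} 7.2.2). For $n\geq 1$ and a condensed $G$-module $P$, the group $H^{n+1}(X;P)$ classifies the \emph{$n$-gerbes} $X'\to X$ banded by $P$. Such a map has fiber $K(P,n)$, and a map $Z\to X$ lifts to $X'$ exactly when the class of the gerbe vanishes on $Z$. If $n\geq 2$, then every map to $X$ whose fiber has the form $K(P,n)$ is an $n$-gerbe, banded by $P$ with its monodromy action. If $n=1$ and $X=BG$, then $X'=BE$ for an extension $E$ of $G$ by $P$.

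Finally, let $X'\to X$ be a map whose fiber $F$ is $(n-1)$-connected, where $n\geq 1$, and suppose that $P=\pi_nF$ is abelian. By the Leray spectral sequence and the Hurewicz theorem, $H^i(X;A)\simeq H^i(X';A)$ for $i<n$, and there is an exact sequence
\begin{equation}\label{five}
0\to H^n(X;A)\to H^n(X';A)\to\Hom_G(P,A)\overset{d}{\to}H^{n+1}(X;A)\to H^{n+1}(X';A),
\end{equation}
natural in $X'$. For the gerbe with class $\kappa$ we have $d(f)=f_\ast\kappa$, with a suitable sign convention.

\section{Moore anima}

In this section $G$ is any locally compact group. By a \emph{compact module} we mean a compact abelian group with continuous $G$-action. Inside condensed $G$-modules, the compact modules are closed under products, kernels and cokernels, and by Lemma \ref{extension} also under extensions.

If $I$ is a discrete set with continuous $G$-action, then $\T^I$ is a compact module. Decomposing $I$ into orbits writes it as a product of modules $\T^{G/U}$ with $U\subset G$ open. Every compact module $A$ embeds in some $\T^I$, as we can take $I=A^\vee$.

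\begin{definition}
A compact module is \emph{toral} if it is a quotient of $\T^I$ for some discrete set $I$ with continuous $G$-action.
\end{definition}

\begin{lemma}\label{represent}
Let $X$ be a condensed anima with $\tau_{\leq 1}X\simeq BG$, and let $n\geq 2$. Suppose that $H^n(X;T)=0$ for all toral $T$. Then there are a compact module $P$ and a class $\kappa\in H^{n+1}(X;P)$ such that
$$\Hom_G(P,A)\to H^{n+1}(X;A),\qquad f\mapsto f_\ast\kappa,$$
is bijective for every compact module $A$.
\end{lemma}
\begin{proof}
Write $F=H^{n+1}(X;-)$. Given an inclusion of compact modules $A\subset B$, embed $B$ in some $\T^I$. As $\T^I/A$ is toral, the long exact sequence shows that $F(A)\to F(\T^I)$ is injective. Hence $F(A)\to F(B)$ is injective, and we regard it as an inclusion. Being also half exact, $F$ preserves kernels of maps of compact modules. We know that it preserves products.

Let $Q=\prod_{(U,\alpha)}\T^{G/U}$, where $U$ runs over the open subgroups of $G$ and $\alpha$ over $F(\T^{G/U})$. Let $\kappa\in F(Q)$ be the class whose $(U,\alpha)$-component is $\alpha$. Let $P$ be the intersection of all closed submodules $Q'\subset Q$ with $\kappa\in F(Q')$. It is the kernel of $Q\to\prod Q/Q'$, so $\kappa\in F(P)$.

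If $f:P\to A$ has $f_\ast\kappa=0$, then $\kappa\in F(\ker f)$, so $\ker f=P$. This proves injectivity. Surjectivity holds for $A=\T^{G/U}$ by construction, hence for $A=\T^I$ by taking products. For general $A\subset\T^I$ and $\alpha\in F(A)$, write $\alpha=f_\ast\kappa$ with $f:P\to\T^I$. The composite $P\to\T^I/A$ kills $\kappa$, so it is zero. Thus $f$ lands in $A$, as required.
\end{proof}

We call the gerbe $X'\to X$ classified by $\kappa$ the \emph{universal $n$-gerbe} over $X$. Since $n\geq 2$, it again has $\tau_{\leq 1}X'\simeq BG$.

\begin{lemma}\label{universal}
In the situation of Lemma \ref{represent}, for every compact module $A$ we have:
\begin{enumerate}
\item $H^i(X;A)\simeq H^i(X';A)$ for $i\leq n$;
\item $H^{n+1}(X';A)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $d$ in (\ref{five}) is bijective for all compact coefficients. This proves 1. It also shows that every class of degree $n+1$ on $X$ with compact coefficients vanishes on $X'$.

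For 2, let $q:X''\to X'$ be an $n$-gerbe banded by $A$; we must find a section. The fiber of the composite $X''\to X$ is $K(B,n)$, where $B$ is an extension of $P$ by $A$. So $X''\to X$ is an $n$-gerbe banded by a compact module. Its class vanishes on $X'$, which gives a map $s:X'\to X''$ over $X$. The self-map $qs$ of $X'$ over $X$ induces an endomorphism $f$ of $P$, and $f_\ast\kappa=\kappa$ by naturality of (\ref{five}). By Lemma \ref{represent}, $f$ is the identity. Hence $qs$ is an isomorphism, and $s(qs)^{-1}$ is a section of $q$.
\end{proof}

\begin{theorem}\label{tower}
Suppose that $H^2(BG;T)=0$ for all toral $T$. Then there is a condensed anima $X$ with $\tau_{\leq 1}X\simeq BG$ and with $\pi_nX$ compact for $n\geq 2$, such that for every compact module $A$,
$$H^i(X;A)=\begin{cases}H^i(BG;A)&\text{if }i\leq 2,\\ 0&\text{if }i\geq 3.\end{cases}$$
\end{theorem}
\begin{proof}
Set $X^{(1)}=BG$, and for $n\geq 2$ let $X^{(n)}\to X^{(n-1)}$ be the universal $n$-gerbe. This makes sense because $H^n(X^{(n-1)};-)$ vanishes on toral modules: by hypothesis if $n=2$, and by Lemma \ref{universal} if $n>2$. Inductively, $X^{(n)}$ is $n$-truncated, its $(n-1)$-truncation is $X^{(n-1)}$, and its $\pi_n$ is the compact band of the gerbe. So $X=\varprojlim_nX^{(n)}$ has $\tau_{\leq n}X=X^{(n)}$. By Lemma \ref{universal}, for $i\leq 2$ we get $H^i(X;A)=H^i(X^{(2)};A)=H^i(BG;A)$, and for $i\geq 3$ we get $H^i(X;A)=H^i(X^{(i)};A)=H^i(X^{(i-1)};A)=0$.
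\end{proof}

That is the entire construction. To discuss uniqueness we recall \cite{clausen} Definition 4.1. Given $X\to BG$ and a closed subgroup $H\subset G$, put $X_H=X\times_{BG}BH$ and $X^\circ=X_{G^\circ}$.

\begin{definition}\label{moore}
A map $X\to BG$ is a \emph{Moore anima} for $G$ if it identifies $BG$ with $\tau_{\leq 1}X$, and for all $i\geq 2$ the group $\pi_iX$ is compact and $\ul{H}^i(X^\circ;\T)=0$.
\end{definition}

\begin{lemma}\label{whitehead}
Every map $X\to Y$ over $BG$ between Moore anima for $G$ is an isomorphism.
\end{lemma}
\begin{proof}
Let $F$ be the fiber, which is also the fiber of $X^\circ\to Y^\circ$. By the long exact sequence of homotopy groups, $F$ is connected and all its homotopy groups, including $\pi_1F$, are compact abelian. Suppose $F$ is $(n-1)$-connected for some $n\geq 1$, and put $P=\pi_nF$. The connected group $G^\circ$ acts trivially on the discrete group $P^\vee$, so (\ref{five}) gives an exact sequence
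$$H^n(Y^\circ;\T)\to H^n(X^\circ;\T)\to P^\vee\to H^{n+1}(Y^\circ;\T)=0.$$
The first map is surjective: for $n=1$ it is the identity of $\Hom(G^\circ,\T)$, and for $n\geq 2$ its target is zero. Hence $P=0$. By induction, $F=\ast$.
\end{proof}

\section{Background on class formations}\label{cf}

Let $\Gamma$ be a finite group, and let
$$1\to C\to\mathcal{E}\to\Gamma\to 1$$
be an extension with abelian kernel. We call it \emph{fundamental} if, for every subgroup $\Delta\subset\Gamma$, we have $H^1(\Delta;C)=0$, and $H^2(\Delta;C)$ is cyclic of order $\#\Delta$, generated by the restriction of the class of the extension.

Choose lifts $\tilde\sigma\in\mathcal{E}$ of the elements $\sigma\in\Gamma$, with $\tilde 1=1$, and define $c(\sigma,\tau)\in C$ by $\tilde\sigma\tilde\tau=c(\sigma,\tau)\widetilde{\sigma\tau}$. The \emph{splitting module} of the extension is the $\Gamma$-module
$$Y=C\oplus\bigoplus_{\sigma\neq 1}\Z b_\sigma,\qquad \sigma b_\tau=b_{\sigma\tau}-b_\sigma+c(\sigma,\tau),$$
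where $b_1=0$ and $C$ is a submodule. The formula for the action says exactly that
\begin{equation}\label{crossed}
\mathcal{E}\to Y,\qquad a\tilde\sigma\mapsto a+b_\sigma\quad(a\in C),
\end{equation}
is a crossed homomorphism. If $\mathcal{E}$ is locally compact and $C$ is open, we topologize $Y$ so that $C$ is an open subgroup. Then (\ref{crossed}) is continuous.

A $\Gamma$-module is \emph{cohomologically trivial} if its Tate cohomology vanishes in all degrees for all subgroups of $\Gamma$. Here are the two classical facts we need.

\begin{theorem}\label{finite}
\leavevmode
\begin{enumerate}
\item \textup{(Tate; \cite{nsw} Theorem 3.1.4.)} The splitting module of a fundamental extension is cohomologically trivial.
\item \textup{(Nakayama, Rim; \cite{localfields} IX \S5.)} Let $N$ be a cohomologically trivial $\Gamma$-module, and $\Lambda$ a $\Gamma$-module which is free of finite rank over $\Z$. Then $\Hom(\Lambda,N)$ is cohomologically trivial. In particular $\operatorname{Ext}^1_{\Z[\Gamma]}(\Lambda,N)=H^1(\Gamma;\Hom(\Lambda,N))=0$.
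\end{enumerate}
\end{theorem}

The Weil group of a class formation is the inverse limit of the fundamental extensions attached to its finite Galois layers (\cite{artintate}). We retain only the following properties.

\begin{definition}\label{weil}
A \emph{Weil group of compact type}, respectively \emph{of $\R$-type}, is a locally compact group $W$ such that:
\begin{enumerate}
\item $W$ has a compact normal subgroup $W^1$ with $W/W^1$ trivial, respectively isomorphic to $\R$;
\item for every open normal subgroup $U\subset W$ of finite index, the extension
$$1\to U/U^c\to W/U^c\to W/U\to 1$$
is fundamental;
\item the subgroups $U^c$, for $U$ as in 2, have trivial intersection.
\end{enumerate}
\end{definition}

\begin{example}\label{examples}
The group $W_\Q$ is a Weil group of $\R$-type, see \cite{tate} \S1. Here $W^1$ is the kernel of the norm character, and for $U=W_K$ the extension in 2 is the extension of $\operatorname{Gal}(K/\Q)$ by $\mathbb{A}_K^\times/K^\times$ given by the fundamental class.

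In \cite{clausen}, Theorem \ref{maingeneral} is phrased in terms of a refined class formation, but its conclusion concerns only the associated group $W$. This is again the inverse limit, along maps with compact kernel, of the fundamental extensions. The three types refer to the class groups $U/U^c$: they are compact, or extensions of $\R$ by a compact group, or extensions of $\Z$ by a profinite group. The first two types give Weil groups as in Definition \ref{weil}. In the $\Z$-type case every $W/U^c$ is totally disconnected, hence so is $W$, and this is all we will use.
\end{example}

\begin{remark}\label{component}
Recall that a Hausdorff quotient of a totally disconnected locally compact group is totally disconnected. So if a locally compact group $G$ has a compact normal subgroup $G^1$ with $G/G^1$ connected, then $G=G^1G^\circ$, because $G/G^1G^\circ$ is both connected and totally disconnected. In particular, for $W$ as in Definition \ref{weil}, the group $W/W^\circ$ is profinite and every open subgroup of $W$ has finite index.
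\end{remark}

\section{Extensions of Weil groups by tori}

Let $W$ be a Weil group of compact type or $\R$-type, and consider an extension of locally compact groups
$$1\to T\to E\to W\to 1$$
with $T$ compact abelian. A \emph{complement} to $T$ is a closed subgroup $H\subset E$ with $H\cap T=1$ and $TH=E$. As $E\to W$ is proper, a complement maps isomorphically to $W$, and so splits the extension.

We begin with tori of finite dimension. The first step brings the problem down to a finite layer. The commutator pairing is used in the same way in \cite{rajan}.

\begin{lemma}\label{layer}
Suppose $T\simeq\T^r$ with $r$ finite. Then $E$ has an open normal subgroup $V$ of finite index such that $T\subset V$ and $T\cap V^c=1$.
\end{lemma}
\begin{proof}
The preimage $E^1$ of $W^1$ is compact, and $E=E^1E^\circ$ by Remark \ref{component}.

First we show that $E^\circ$ is abelian. The group $W^\circ$ is abelian, since its commutators lie in every $U^c$. So the commutators of $E^\circ$ lie in $T$. Also $E^\circ$ centralizes $T$, since $\operatorname{Aut}(T)$ is discrete. Thus the commutator is a continuous alternating bimultiplicative pairing $E^\circ\times E^\circ\to T$. The group $L=E^\circ\cap E^1$ is compact, so $\Hom(L,T)$ is discrete and the induced map $E^\circ\to\Hom(L,T)$ is trivial. The pairing therefore descends to $E^\circ/L\simeq W/W^1$, which is $0$ or $\R$. An alternating pairing on $\R$ vanishes on the locally cyclic subgroup $\Q$, so by continuity our pairing is trivial.

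By the Peter-Weyl theorem and the descending chain condition for closed subgroups of $T$, there is a finite-dimensional representation of $E^1$ whose kernel $N$ meets $T$ trivially. Let $\chi$ be its character, and $\chi^e$ the conjugate by $e\in E^\circ$. For the Haar probability measure, $\int_{E^1}|\chi^e-\chi|^2$ is an integer which depends continuously on $e$, so it is zero. Hence $E^\circ$ normalizes $N$, and $N$ is normal in $E$.

Put $V=NE^\circ$. This is a closed normal subgroup containing the connected group $T$. The quotient $E/V$ is totally disconnected and is a quotient of the compact Lie group $E^1/N$, so it is finite. Finally $V/N$ is abelian, so $V^c\subset N$.
\end{proof}

\begin{proposition}\label{split}
If $T\simeq\T^r$ with $r$ finite, then $T$ has a complement in $E$.
\end{proposition}
\begin{proof}
Take $V$ as in Lemma \ref{layer}, and put $U=V/T$ and $\Gamma=E/V=W/U$. By properness, $V^c$ maps onto $U^c$. So $T$ is a closed $\Gamma$-submodule of $V/V^c$, and dividing the extension
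$$1\to V/V^c\to E/V^c\to\Gamma\to 1$$
by $T$ gives the fundamental extension $W/U^c$. Let $Y$ be the splitting module of $E/V^c$. Then $M=Y/T$ is the splitting module of $W/U^c$, and is cohomologically trivial by Theorem \ref{finite}.

The dual $M^\vee$ is cohomologically trivial too. Indeed, let $\Delta\subset\Gamma$ be a subgroup, and $R_\bullet$ a complete resolution of $\Z$ by finite free $\Z[\Delta]$-modules. Then $R_\bullet\otimes_\Delta M$ is an exact complex of $\sigma$-compact locally compact groups. By the open mapping theorem its differentials are open onto their images, so its Pontryagin dual $\Hom_\Delta(R_\bullet,M^\vee)$ is exact.

By the second part of Theorem \ref{finite}, the sequence of $\Gamma$-modules
$$0\to M^\vee\to Y^\vee\to T^\vee\to 0$$
splits, and the splitting is continuous as $T^\vee$ is discrete. Its dual is a continuous equivariant retraction $Y\to T$. Composing with (\ref{crossed}), we get a continuous crossed homomorphism
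$$z:E\to E/V^c\to Y\to T$$
which is the identity on $T$. Then $z^{-1}(0)$ is a closed subgroup of $E$. It is a complement because $z(te)=t+z(e)$ for $t\in T$ and $e\in E$.
\end{proof}

We pass to infinite dimension by the argument with Zorn's lemma familiar from the theory of projective profinite groups.

\begin{corollary}\label{htwo}
We have $H^2(BW;T)=0$ for every toral $W$-module $T$.
\end{corollary}
\begin{proof}
A class in $H^2(BW;T)$ gives an extension $E$ of $W$ by $T$, which is locally compact by Lemma \ref{extension}. It suffices to find a complement to $T$.

Choose a surjection $\T^I\to T$. For a $W$-stable subset $J\subset I$, let $T_J\subset T$ be the image of the factor $\T^J$. Consider the pairs $(J,H)$ where $H\subset E$ is a closed subgroup with $TH=E$ and $H\cap T=T_J$. One such pair is $(I,E)$. The intersection of a chain of pairs is again a pair: compactness of the fibers of $E\to W$ shows that $\bigcap H_\alpha$ surjects onto $W$, and compactness of the fibers of $\T^I\to T$ shows that $\bigcap T_{J_\alpha}=T_{\bigcap J_\alpha}$. So there is a minimal pair $(J,H)$.

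Suppose $J\neq\emptyset$, and let $J'$ be obtained by removing one orbit. This orbit is finite by Remark \ref{component}, so $H/T_{J'}$ is an extension of $W$ by a torus $T_J/T_{J'}$ of finite dimension. Proposition \ref{split} gives a complement. If $H'\subset H$ is its preimage, then $(J',H')$ is a smaller pair, a contradiction. Hence $J=\emptyset$ and $H$ is a complement to $T$.
\end{proof}

\begin{remark}
One cannot replace ``toral'' by ``compact and connected''. The circle is a Weil group of compact type, and the dual of a nonsplit extension of $\Q$ by $\Z$ is a nonsplit extension of the circle by a solenoid.
\end{remark}

\section{Weil-Moore anima}

We continue with a Weil group $W$ of compact type or $\R$-type, and put the two halves together.

\begin{theorem}\label{exist}
There is a condensed anima $X$ with $\tau_{\leq 1}X\simeq BW$ and with $\pi_nX$ compact for $n\geq 2$, such that:
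\begin{enumerate}
\item $H^i(X;A)=0$ for all compact modules $A$ and all $i\geq 3$;
\item $H^i(X_U;\T)=0$ for all open subgroups $U\subset W$ and all $i\geq 2$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Corollary \ref{htwo} we can apply Theorem \ref{tower}, which gives an $X$ satisfying 1. The cover $X_U\to X$ has the finite set $W/U$ as fiber, so $H^i(X_U;\T)=H^i(X;\T^{W/U})$. This vanishes for $i\geq 3$ by 1. For $i=2$ it equals $H^2(BW;\T^{W/U})$, which vanishes by Corollary \ref{htwo}.
\end{proof}

For $W=W_\Q$ this is Theorem \ref{mainQ}, with the cohomology read as an ordinary group. It remains to account for the condensed structure, and to pass from the $X_U$ to $X^\circ$. One limit argument does both.

\begin{lemma}\label{devissage}
Let $Z$ be a connected condensed anima with $\pi_nZ$ compact for $n\geq 2$. Suppose that $\pi_1Z$ is compact, or is an extension of $\R$ by a compact group. Then the functors $\ul{H}^i(Z;-)$ commute with filtered colimits, and $\ul{H}^i(Z;\R)=0$ for $i\geq 2$.
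\end{lemma}
\begin{proof}
Consider the following two properties of a condensed anima $Z$:
\begin{enumerate}
\item[(a)] every $\ul{H}^i(Z;-)$ commutes with filtered colimits of abelian sheaves over $Z$;
\item[(b)] $\ul{H}^0(Z;\R)=\R$, and $\ul{H}^i(Z;\R)=0$ for $i>0$.
\end{enumerate}
By the Leray spectral sequence, each passes from the fiber and the connected base of a fibration to the total space.

A compact space $Z$ has (a). Indeed, for $S$ extremally disconnected, $S\times Z$ has a hypercover by extremally disconnected spaces, and taking sections over these is exact and commutes with filtered colimits. For a compact group $L$, the bar resolution then shows that $BL$ has (a). Together with Theorem \ref{basic}, it also shows that $H^\ast(S\times BL;\R)$ is computed by the complex of continuous cochains $S\times L^m\to\R$. Integration against Haar measure contracts this complex in positive degrees, so $BL$ has (b).

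For $A$ compact abelian, the bar resolution of $K(A,n+1)$ has terms $K(A^m,n)$. So by induction $K(A,n)$ has (a) and (b) for all $n\geq 1$. As each $\ul{H}^i$ depends only on a finite stage of the Postnikov tower, $Z$ has (a) and (b) when $\pi_1Z$ is compact.

In the remaining case, $Z$ maps to $B\R$ with a fiber satisfying (a) and (b), so it is enough to prove the lemma for $B\R$. Use the fiber sequence $B\Z\to B\R\to B\T$. The base has (a) and (b). The cohomology of $B\Z$ with coefficients in $M$ is computed by the complex $\gamma-1:M\to M$, where $\gamma$ is a generator. So $B\Z$ has (a), and its real cohomology is $\R$ in degrees $0$ and $1$, with trivial $\T$-action. The Leray spectral sequence finishes the proof.
\end{proof}

\begin{proposition}\label{condensedvanishing}
Let $X$ be as in Theorem \ref{exist}, and let $H\subset W$ be a closed subgroup containing $W^\circ$. Then $\ul{H}^i(X_H;\T)=0$ for all $i\geq 2$.
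\end{proposition}
\begin{proof}
By Remark \ref{component} we have $H/(H\cap W^1)\simeq W/W^1$, so Lemma \ref{devissage} applies to $X_H$. The sequence $0\to\Z\to\R\to\T\to 0$ therefore gives
$$\ul{H}^i(X_H;\T)\simeq\ul{H}^{i+1}(X_H;\Z)$$
for $i\geq 2$. Applying this to an open subgroup $U$ and using Theorem \ref{exist}, we find that $H^{i+1}(X;\Z^{W/U})=0$.

Now let $S$ be extremally disconnected. The map $S\times X_H\to X$ has profinite fiber $S\times W/H$, so by Theorem \ref{basic},
$$H^{i+1}(S\times X_H;\Z)=H^{i+1}(X;C(S\times W/H,\Z)).$$
The module of locally constant functions on the right is a filtered union of finite sums of modules $\Z^{W/U}$, with $U\supset H$ open. So the right side vanishes by Lemma \ref{devissage}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainQ}]
Let $X_\Q$ be given by Theorem \ref{exist} for $W=W_\Q$. It satisfies 1, 2 and 3, and 4 is Proposition \ref{condensedvanishing} for $H=W_K$.
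\end{proof}

\begin{proof}[Proof of Theorem \ref{maingeneral}]
Suppose first that $W$ is totally disconnected, which covers the $\Z$-type and profinite cases. Then $(BW)^\circ=\ast$, so $BW$ is a Moore anima for $W$. By Lemma \ref{whitehead}, every Moore anima $Y\to BW$ is an isomorphism. So the Moore anima are exactly the terminal objects over $BW$, and these form a contractible space.

Now let $W$ be of compact type or $\R$-type, and take $X$ from Theorem \ref{exist}. It is a Moore anima by Proposition \ref{condensedvanishing} for $H=W^\circ$. Let $Y$ be another one. For $n\geq 2$, the map $\tau_{\leq n}Y\to\tau_{\leq n-1}Y$ is an $n$-gerbe banded by the compact module $\pi_nY$, and $H^{n+1}(X;\pi_nY)=0$ by Theorem \ref{exist}. So $X\to BW$ lifts successively through the Postnikov tower of $Y$. In the limit we obtain a map $X\to Y$ over $BW$, which is an isomorphism by Lemma \ref{whitehead}.
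\end{proof}

\end{document}
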